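# Discrete Riemann–Hilbert problems without decay assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin showed that the resolvent of a discrete integrable operator can be computed from a discrete Riemann–Hilbert problem, provided the data are square summable and the discrete Hilbert transform is bounded. We remove both assumptions, allow the operator to be unbounded, and prove the converse.

For kernels of Plancherel type with an arbitrary weight, we show that a nontrivial infinite-volume limit exists if and only if the weight is tempered and the normalized Riemann–Hilbert problem has only one solution. For tempered weights this problem is always solvable. On the half-integer lattice the solution is unique whenever the weight is doubling on one half-line, and the doubling constant cannot be replaced by any function tending to infinity.

## 1. Introduction

The poissonized Plancherel measure gives a partition $\lambda$ the weight $e^{-\theta}\theta^{|\lambda|}(\dim\lambda/|\lambda|!)^2$. In Frobenius coordinates it becomes a determinantal point process on $\mathbb Z'=\mathbb Z+\frac12$. Its correlation kernel is $K=L(1+L)^{-1}$, where
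$$
L(x,y)=\frac{h(x)h(y)}{x-y}\quad(xy<0),\qquad L(x,y)=0\quad(xy>0),\tag{1.1}
$$
and $h(x)=\theta^{|x|/2}/\Gamma(|x|+\frac12)$. This $K$ is the discrete Bessel kernel [BOO].

Borodin [B1] derived it from a discrete counterpart of the theorem of Its, Izergin, Korepin and Slavnov [IIKS]. This general result, [B1, Propositions 4.3 and 6.1], is credited there in part to Deift. It concerns matrices $L(x,y)=f^t(x)g(y)/(x-y)$ on a locally finite set $\mathfrak X\subset\mathbb C$, and it expresses $K$ through the solution of a discrete Riemann–Hilbert problem (DRHP). It assumes that

- $f$ and $g$ are square summable;
- the matrix $1/(x-y)$ is bounded in $\ell^2(\mathfrak X)$;
- $\mathfrak X$ stays away from a sequence of expanding contours;
- $1+L$ is invertible.

The first two assumptions make $L$ compact. The version in [B2, Theorem 1.1] allows a diagonal term but keeps these hypotheses, and it remains the standard tool; see, e.g., [CMR]. It covers neither the constant weight in (1.1) nor the weights of the gamma kernel [BOl].

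We show that the first three assumptions can be dropped and that the fourth becomes part of an equivalence. This holds for every bounded integrable operator on every locally finite set (Corollary 2.2). It extends to unbounded matrices with data of polynomial growth, which is the range in which $L$ and $L^t$ act on subspaces of finite codimension in the finitely supported sequences (Theorem 2.1, Remark 3.3).

For matrices like (1.1) we treat arbitrary weights. The DRHP decides whether the point process has an infinite-volume limit (Theorem 2.3). One might hope that the limit exists for all weights of polynomial growth. This is false, but it becomes true under a doubling condition that cannot be relaxed (Theorem 2.4). We do not have a condition on $h$ alone that is both necessary and sufficient.

Several ideas come from earlier work. Deriving an integrable form from a division property goes back to de Branges; see Bufetov and Romanov [BR]. The underlying algebra is that of Sakhnovich's operator identities [Sa]. Liouville-type arguments for discrete Cauchy transforms are used in [ABB]. An equivalence between invertibility and solvability is proved in [BGO] for Hilbert–Schmidt operators on compact planar domains. For Hankel operators, the equality of minimal and maximal domains and the use of test vectors with vanishing moments appear in [PT] and in the works of Berg–Szwarc and Gérard–Pushnitski discussed there.

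The results are stated in §2, and §3 collects the tools. The general theorem is proved in §4 and specialized in §5. Uniqueness is proved in §6, and counterexamples are built in §7. In §8 we apply the results to z-measures.

## 2. Setting of the problem

Let $\mathfrak X\subset\mathbb C$ be infinite and locally finite. After a shift we may assume $0\notin\mathfrak X$. Write $\ell^2=\ell^2(\mathfrak X)$ and $\langle u,v\rangle=\sum u(x)v(x)$. The letter $x$ also denotes the coordinate function on $\mathfrak X$.

Fix column-valued functions $f,g:\mathfrak X\to\mathbb C^N$ with $g^t(x)f(x)=0$, and set
$$
L(x,y)=\frac{f^t(x)g(y)}{x-y}\quad(x\ne y),\qquad L(x,x)=0 .
$$
Let $D$ be the space of finitely supported $u$ with $Lu\in\ell^2$, and let $D'$ be the analogous space for $L^t$. A *resolvent* of $L$ is a bounded operator $K$ in $\ell^2$ such that
$$
K(u+Lu)=Lu\quad(u\in D),\qquad K^t(u'+L^tu')=L^tu'\quad(u'\in D').
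$$
If $L$ is bounded, a resolvent exists exactly when $1+L$ is invertible, and it equals $L(1+L)^{-1}$.

The pair $f,g$ is *tempered* if $f/x^k,\ g/x^k\in\ell^2$ for some $k\ge1$. It is *nondegenerate* if no nonzero polynomial row $p$ satisfies $pf\equiv0$ or $pg\equiv0$ on $\mathfrak X$.

A *row solution* of the DRHP is a row function $\phi$, holomorphic off $\mathfrak X$ and with at most simple poles, such that
$$
\operatorname*{Res}_{\zeta=x}\phi(\zeta)=-\lim_{\zeta\to x}\phi(\zeta)f(x)g^t(x),\qquad x\in\mathfrak X .
$$
A *solution* is an $N\times N$ matrix $m$ of row solutions with $\det m\equiv1$. As in [B1], put
$$
F(x)=\lim_{\zeta\to x}m(\zeta)f(x),\qquad G^t(x)=\lim_{\zeta\to x}g^t(x)m^{-1}(\zeta),
$$
$$
K_m(x,y)=\frac{G^t(y)F(x)}{x-y}\quad(x\neq y),\qquad K_m(x,x)=G^t(x)\lim_{\zeta\to x}m'(\zeta)f(x).
$$

The condition $m\to I$ at infinity has to be replaced. For a meromorphic $\Phi$, write $\Phi\prec\zeta^n$ if, for some $p>0$, the mean of $|\zeta^{-n}\Phi|^p$ over the annulus $R<|\zeta|<2R$ tends to $0$ as $R\to\infty$. Call $\Phi$ *tempered* if this holds for some $n$.

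Consider polynomials in $1/\zeta$ without constant term. Let $\mathcal R_f$ be the space of such rows $\rho$ with $\rho f\in\ell^2$, and $\mathcal R_g$ the space of such columns $\sigma$ with $g^t\sigma\in\ell^2$. A solution is *normalized* if
$$
m(0)=I,\qquad F/x,\ G/x\in\ell^2,\qquad m\sigma\prec1,\quad \rho m^{-1}\prec 1\quad(\sigma\in\mathcal R_g,\ \rho\in\mathcal R_f).
$$
When $f/x,\ g/x\in\ell^2$, the last condition reads $m^{\pm1}\prec\zeta$.

**Theorem 2.1.** *Let $f,g$ be tempered.*

(i) *If $L$ has a resolvent, then the DRHP has a tempered solution $m$, unique up to a polynomial left factor of determinant $1$. The resolvents form a finite-dimensional affine space. Each of them has the form*
$$
K(x,y)=K_m(x,y)+G^t(y)P(x,y)F(x)
$$
*with a polynomial matrix $P$.*

(ii) *Let $f,g$ also be nondegenerate. Then $m\mapsto K_m$ is a bijection from the normalized solutions with bounded $K_m$ onto the resolvents for which the matrix $(x-y)K(x,y)$ has rank at most $N$. If $L$ has a resolvent, then $K_m$ is bounded for every normalized $m$.*

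(iii) *If $f,g$ are nondegenerate and $L$ has exactly one resolvent $K$, then there is exactly one normalized solution $m$, and $K=K_m$.*

Suppose $L$ is bounded. After discarding linear dependences among the $f_j$ and among the $g_j$, we have $f/x,\ g/x\in\ell^2$, because the rows and columns of $L$ lie in $\ell^2$. So the next statement covers all bounded $L$.

**Corollary 2.2.** *Let $L$ be bounded and $f/x,\ g/x\in\ell^2$. Then $1+L$ is invertible if and only if the DRHP has a normalized solution $m$ with $K_m$ bounded. In this case $m$ is unique and $L(1+L)^{-1}=K_m$. If $1+L$ has closed range, for instance if $L$ is compact, the boundedness of $K_m$ need not be assumed.*

Under the hypotheses of [B1], this $m$ differs from the solution found there by a constant left factor.

Now let $\mathfrak X=\mathfrak X_I\sqcup\mathfrak X_{II}\subset\mathbb R$ with both parts infinite. Denote their indicator functions by $1_I,1_{II}$. For an arbitrary positive function $h$ on $\mathfrak X$, take
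$$
f=(h1_I,\ h1_{II})^t,\qquad g=(h1_{II},\ h1_I)^t.\tag{2.1}
$$
This is the special case of [B1, §6], and it includes (1.1). The pair is nondegenerate, and we call $h$ tempered if the pair is.

For a finite set $\mathfrak Y=\mathfrak Y_I\sqcup\mathfrak Y_{II}\subset\mathfrak X$, let $L_{\mathfrak Y}=1_{\mathfrak Y}L1_{\mathfrak Y}$ and $K_{\mathfrak Y}=L_{\mathfrak Y}(1+L_{\mathfrak Y})^{-1}$. This is the correlation kernel of the process in which $X\subset\mathfrak Y$ has probability proportional to $\det L|_X$. The kernels $1_I$ and $1_{II}$ describe deterministic configurations, and we call them *frozen*. Limits of kernels are taken entrywise, along the finite subsets ordered by inclusion.

**Theorem 2.3.** *Let $h$ be any positive function.*

(i) *The limits*
$$
K^-=\lim_{\mathfrak Y_{II}}\lim_{\mathfrak Y_I}K_{\mathfrak Y},\qquad K^+=\lim_{\mathfrak Y_I}\lim_{\mathfrak Y_{II}}K_{\mathfrak Y}
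$$
*exist. If $h$ is not tempered, one of them is frozen. If $h$ is tempered, neither is frozen, and each equals $K_m$ for a normalized solution $m$.*

(ii) *The kernels $K_{\mathfrak Y}$ converge to a limit that is not frozen if and only if $h$ is tempered and the normalized solution $m$ is unique. The limit is then $K_m$, and it is the only resolvent of $L$.*

**Theorem 2.4.** *Let $\mathfrak X_I=\mathbb Z'_+$ and $\mathfrak X_{II}=\mathbb Z'_-$.*

(i) *Suppose $h$ is tempered and $C^{-1}\le h(x')/h(x)\le C$ whenever $0<x\le x'\le2x$. Then the normalized solution is unique.*

(ii) *For every function $\omega\ge1$ tending to infinity, there is a weight with $h/x\in\ell^2$ and*
$$
\big(C\omega(|x|)\big)^{-1}\le h(x')/h(x)\le C\omega(|x|)\qquad(1\le x'/x\le2)
$$
*for which the normalized solution is not unique.*

Part (i) requires nothing on the negative half-line beyond temperedness. The separation of $\mathfrak X_I$ from $\mathfrak X_{II}$ is also needed; see Example 7.1.

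## 3. Meromorphic rows

**Lemma 3.1.** *Tempered functions form an algebra, and $\Phi\prec\zeta^a$, $\Psi\prec\zeta^b$ imply $\Phi\Psi\prec\zeta^{a+b}$. An entire function $\Phi\prec\zeta^n$ is a polynomial of degree less than $n$. If $c/x\in\ell^1$, then $\sum c(x)/(\zeta-x)\prec1$.*

*Proof.* The first claim follows from Hölder's inequality, and the second from the subharmonicity of $|\Phi|^p$. The mean of $|\zeta-x|^{-1}$ over $R<|\zeta|<2R$ is $O((R+|x|)^{-1})$, so the third follows by dominated convergence. ∎

Consequently, if $T$ is tempered and has only simple poles, in $\mathfrak X$, with residues $c\in\ell^1$, then for some polynomial $\pi$
$$
T=\pi+\sum_x\frac{c(x)}{\zeta-x},\qquad \zeta T-\zeta\pi-\sum_x c(x)\prec1 .\tag{3.1}
$$

A row function $\phi$, holomorphic off $\mathfrak X$ and with at most simple poles, *has data* $(u,v)$ if
$$
\operatorname*{Res}_{\zeta=x}\phi=u(x)g^t(x),\qquad \lim_{\zeta\to x}\phi(\zeta)f(x)=v(x),\qquad x\in\mathfrak X.
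$$
Multiplying $\phi$ by $\zeta$ multiplies its data by $x$. Row solutions are the rows with data $(u,-u)$.

Put $S_x=I+f(x)g^t(x)/(\zeta-x)$. Then $\det S_x=1$, and $\phi S_x$ has at most a simple pole at $x$, with residue $(u(x)+v(x))g^t(x)$. The residue condition at $x$ holds if and only if $\phi S_x$ is holomorphic there.

For a solution $m$, the matrix $\hat m=mS_x$ is therefore holomorphic and invertible at $x$. At that point
$$
F=\hat mf,\qquad G^t=g^t\hat m^{-1},\qquad K_m(x,x)=g^t\hat m^{-1}\hat m'f .
$$
These formulas have three consequences.

- The substitution $(f,g,m)\mapsto(-g,f,(m^t)^{-1})$ transposes $L$ and $K_m$ and preserves normalization. We call it *duality*.
- If $m$ is tempered, then every tempered row solution is $pm$ with a polynomial row $p$. Indeed, $\phi m^{-1}$ is entire.
- For $y\in\mathfrak X$, the row
$$
\phi^y=\frac{G^t(y)m(\zeta)}{\zeta-y}\quad\text{has data}\quad(\delta_y-K_m\delta_y,\ K_m\delta_y).\tag{3.2}
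$$
Indeed, $\phi^yS_x$ has at most a simple pole at $x$, with residue $\delta_{xy}g^t(x)$, and $\phi^yf(x)\to K_m(x,y)$.

For finitely supported $u$ and $u'$, set
$$
C_u=\sum_y\frac{u(y)g^t(y)}{\zeta-y},\qquad C'_{u'}=-\sum_y\frac{f(y)u'(y)}{\zeta-y}.
$$
The row $C_u$ has data $(u,Lu)$, and $g^t(x)C'_{u'}(\zeta)\to(L^tu')(x)$ as $\zeta\to x$.

**Lemma 3.2.** *Let $f,g$ be nondegenerate and let $E\subset\mathbb C$ be finite. One can choose $u$, vanishing on $E$, so as to prescribe finitely many Taylor coefficients of $C_u$ at the points of $E$ and finitely many coefficients of $\zeta^{-1},\zeta^{-2},\dots$ at infinity. The same holds for $C'_{u'}$.*

*Proof.* A linear relation among these coefficients gives a nonzero rational column $q$ with $g^tq=0$ on $\mathfrak X\setminus E$. Multiplying $q$ by a scalar polynomial contradicts nondegeneracy. ∎

**Remark 3.3.** A nondegenerate pair is tempered if and only if $D$ and $D'$ have finite codimension among the finitely supported sequences.

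If $f/x^k\in\ell^2$, then $u\in D$ whenever $C_u=O(\zeta^{-k})$. Conversely, let $D$ have finite codimension. If a polynomial column $q$ satisfies $C_uq\equiv0$ for all $u\in D$, then taking residues shows that $g^tq$ has finite support, so $q=0$. Hence $N$ of these rows form an invertible rational matrix $\Phi$ with $\Phi f$ square summable near infinity. It follows that $f/x^k\in\ell^2$ for some $k$. Duality handles $g$.

Now assume $f/x^k,\ g/x^k\in\ell^2$. Define the *maximal graph*
$$
\Gamma=\{(u,v)\in\ell^2\times\ell^2:\ \langle v,u'\rangle=\langle u,L^tu'\rangle\ \text{ for all }u'\in D'\}.
$$
A bounded $K$ is a resolvent if and only if the space
$$
\mathcal G_K=\{(e-Ke,Ke):e\in\ell^2\}
$$
lies in $\Gamma$ and contains all pairs $(u,Lu)$ with $u\in D$.

**Lemma 3.4.**

(a) *If $\phi$ has data $(u,v)\in\ell^2\times\ell^2$ and $\zeta\phi\sigma\prec1$ for all $\sigma\in\mathcal R_g$, then $(u,v)\in\Gamma$.*

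(b) *Every $(u,v)\in\Gamma$ is the data of a row*
$$
\phi=p(\zeta)+\sum_y\frac{u(y)g^t(y)}{\zeta-y}\Big(\frac\zeta y\Big)^{k-1},\qquad\deg p<k-1.\tag{3.3}
$$
*In particular, $\phi\prec\zeta^{k-1}$.*

(c) *In the nondegenerate case a tempered row is determined by its data. The row (3.3) satisfies the condition in (a), and its value at any point outside $\mathfrak X$ is continuous on $\Gamma$.*

*Proof.* Let $\phi$ be tempered with data in $\ell^2\times\ell^2$, and let $u'\in D'$. Since $g^tf=0$, the function $\phi C'_{u'}$ has only simple poles. Its residues are $u\,L^tu'-vu'\in\ell^1$. By (3.1), for some polynomial $\pi$,
$$
\zeta\phi C'_{u'}-\zeta\pi-\big(\langle u,L^tu'\rangle-\langle v,u'\rangle\big)\prec1 .\tag{3.4}
$$

(a) The hypothesis makes $\phi$ tempered. The expansion of $C'_{u'}$ at infinity, truncated at a high order, belongs to $\mathcal R_g$. Hence $\zeta\phi C'_{u'}\prec1$, and the bracket in (3.4) vanishes.

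(b) The sum in (3.3) has data $(u,v_0)$ for some $v_0$. Let $u'$ be finitely supported with $\sum u'(x)x^jf(x)=0$ for $0\le j<k-1$. Then $C'_{u'}=O(\zeta^{-k})$, so $u'\in D'$. The quotient $((x/y)^{k-1}-1)/(x-y)$ is a polynomial in $x$ of degree less than $k-1$. Therefore
$$
\langle v_0,u'\rangle=\langle u,L^tu'\rangle=\langle v,u'\rangle .
$$
So $v-v_0$ is a linear combination of the functions $x^jf_a$ with $j<k-1$, that is, $v-v_0=pf$.

(c) Two tempered rows with the same data differ by a polynomial $p$ with $pf=0$, so they coincide. The polynomial in (3.3) is determined linearly by finitely many values of $v-v_0$, which gives continuity.

Given $\sigma\in\mathcal R_g$, Lemma 3.2 provides $u'\in D'$ such that $C'_{u'}$ agrees with $\sigma$ to a high order at infinity. Then (3.4) gives $\zeta\phi\sigma-\zeta\pi_\sigma\prec1$ for some polynomial $\pi_\sigma$. Applying this to $\zeta^{-j}\sigma$, $j\ge1$, we get
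$$
\zeta^{1-j}\pi_\sigma-\zeta\pi_{\zeta^{-j}\sigma}\prec1 .
$$
Thus $\zeta^{1-j}\pi_\sigma$ has no constant term for any $j\geq1$, and $\pi_\sigma=0$. ∎

## 4. Resolvents and the DRHP. General case

For a resolvent $K$ and $e\in\ell^2$, let $\phi_e$ be a row (3.3) with data $(e-Ke,Ke)$.

*Proof of Theorem 2.1(i).* Take $e=-f_j/x^k$ and add the $j$th unit row to $\zeta^k\phi_e$. The result has data $(u,v)$ with $u+v=f_j+x^ke=0$, so it is a tempered row solution. These $N$ rows form a matrix $m_0$ with $m_0(0)=I$. Its determinant is entire and tempered, hence a nonzero polynomial.

Put $S_t=I$ for $t\notin\mathfrak X$. If $\det m_0(t)=0$, then $c\,(m_0S_t)(t)=0$ for some constant row $c\ne0$. So $cm_0/(\zeta-t)$ is again a tempered row solution. Substituting it for a row of $m_0$ that enters $cm_0$ with a nonzero coefficient lowers the degree of the determinant. After finitely many steps and a scaling we obtain a tempered solution $m$. Its uniqueness up to a polynomial factor was noted in §3.

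By (3.2), $\phi_{\delta_y}-\phi^y$ is a row solution. It equals $p_ym$, where $\deg p_y$ is bounded uniformly in $y$. Hence
$$
K(x,y)-K_m(x,y)=p_y(x)F(x).
$$
So the columns of $K-K_m$ lie in a finite-dimensional space of sequences $pF$. By duality, its rows lie in a finite-dimensional space of sequences $G^tq$. The matrix $K-K_m$ then belongs to the tensor product of these two spaces, which is the stated formula.

Let $\mathcal N=\{u:(u,-u)\in\Gamma\}$, and let $\mathcal N'$ be the analogous space for $L^t$. By Lemma 3.4(b), the elements of $\mathcal N$ have the form $pF$ with $\deg p$ bounded. So $\mathcal N$ is finite-dimensional, and by duality so is $\mathcal N'$.

The difference of two resolvents has its columns in $\mathcal N$ and its rows in $\mathcal N'$. Conversely, adding such a matrix to a resolvent gives a resolvent. The set of resolvents is therefore
$$
K+\mathcal N\otimes\mathcal N'.\tag{4.1}
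$$
∎

*Proof of Theorem 2.1(ii).* **From solutions to resolvents.** Let $m$ be normalized. By (3.2) and Lemma 3.4(a),
$$
(\delta_y-K_m\delta_y,\ K_m\delta_y)\in\Gamma\qquad(y\in\mathfrak X),\tag{4.2}
$$
and the dual statement holds too. If $K_m$ is bounded, these say that it is a resolvent. The matrix $(x-y)K_m(x,y)=G^t(y)F(x)$ has rank at most $N$. If some resolvent $K$ exists, then (4.2) and its dual give $K_m-K\in\mathcal N\otimes\mathcal N'$, so $K_m$ is bounded.

**Injectivity.** By Lemma 3.4(c), $K_m$ determines $G^t(y)m(\zeta)$ for every $y$. Setting $\zeta=0$ recovers $G$. It remains to see that the vectors $G(y)$ span $\mathbb C^N$. If $G^tc\equiv0$ for a constant column $c$, then $q=m^{-1}c$ has no poles. So $q$ is a polynomial with $g^tq\equiv0$, and $c=0$.

**From resolvents to solutions.** Let $K$ be a resolvent. The row
$$
\chi_e=\phi_e-\zeta\phi_{e/x}
$$
is a row solution with $v=Ke-xK(e/x)$. The map $e\mapsto v$ has matrix $(1-x/y)K(x,y)$. So the rows $\chi_e$ fill a space whose dimension is the rank of $(x-y)K(x,y)$.

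For $u\in D$ we have $\phi_{u+Lu}=C_u$. By Lemma 3.2, $\chi_e(0)=\phi_e(0)$ therefore takes all values. Hence the rank is at most $N$ if and only if $\phi_e(0)=0$ implies $\chi_e=0$. This is equivalent to the following *division property*:
$$
\text{if }(u,v)\in\mathcal G_K\text{ and its row vanishes at }0,\text{ then }(u/x,v/x)\in\mathcal G_K.\tag{4.3}
$$

Assume (4.3). Then $\chi_e=\phi_e(0)\,m$ for a matrix $m$ of row solutions with $m(0)=I$. Each row of $m$ is some $\chi_e$. Hence $F/x\in\ell^2$, and $m\sigma\prec1$ for $\sigma\in\mathcal R_g$ by Lemma 3.4(c).

Taking $e=\delta_y$ gives
$$
\phi_{\delta_y}=\frac{\gamma(y)m}{\zeta-y},\qquad\gamma(y)=-y\,\phi_{\delta_y}(0).
$$
Since $e\mapsto\phi_e(0)$ is continuous, $\gamma/x\in\ell^2$. By linearity and continuity,
$$
\phi_e=r_e\,m,\qquad r_e=\sum_y\frac{e(y)\gamma(y)}{\zeta-y}\prec1\qquad(e\in\ell^2).\tag{4.4}
$$

We claim that $\det m\equiv1$. Fix $t\in\mathbb C$ and a constant row $c$. By Lemma 3.2 there is a finitely supported $u$ with
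$$
C_u=O(\zeta^{-k})\ \text{ at infinity},\qquad C_u=cS_t^{-1}+O((\zeta-t)^2)\ \text{ at }t .
$$
(If $t\in\mathfrak X$, first set $u(t)=-cf(t)$.) Then $u\in D$, and $e=u+Lu$ vanishes at $t$ if $t\in\mathfrak X$. So $r_e$ is holomorphic at $t$, and (4.4) gives $c=r_e(t)\,(mS_t)(t)$. As $c$ is arbitrary, $\det m(t)\ne0$. The polynomial $\det m$ thus has no zeros, and it equals $1$.

The residue of $\phi_{\delta_y}S_y$ at $y$ is $g^t(y)$, so $\gamma=G^t$. Hence $G/x\in\ell^2$ and $\phi_{\delta_y}=\phi^y$, which gives $K=K_m$.

Finally, let $\rho\in\mathcal R_f$. Choose $u\in D$ such that $C_u$ agrees with $\rho$ to a high order at infinity. By (4.4), $C_um^{-1}\prec1$. Since $m^{-1}$ is tempered, $\rho m^{-1}\prec1$. So $m$ is normalized. ∎

*Proof of Theorem 2.1(iii).* By (4.1), $\mathcal N=0$ or $\mathcal N'=0$. By duality we may assume the former. Then $\mathcal G_K=\Gamma$, which satisfies (4.3) by Lemma 3.4(a),(c). Now apply part (ii). ∎

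*Proof of Corollary 2.2.* Here $\Gamma$ is the graph of $L$. Let $m$ be normalized. Relation (4.2) did not use nondegeneracy, and it gives
$$
(1+L)(\delta_y-K_m\delta_y)=\delta_y .
$$
The same holds for the transposes. So $1+L$ is injective and has dense range. It is invertible if its range is closed or if $K_m$ is bounded, and then $K_m=L(1+L)^{-1}$.

If $m_1$ is another normalized solution, each row of $(m-m_1)/\zeta$ satisfies Lemma 3.4(a) with data $(u,-u)$. Thus $u=0$. The row is then entire and $\prec1$, so it vanishes.

Conversely, let $1+L$ be invertible. Adjoin to $\mathfrak X$ new nonzero points $a_n,b_n\to\infty$, at mutual distances at least $1$, and set
$$
f(a_n)=g(b_n)=\varepsilon_n\mathbf e_n,\qquad g(a_n)=f(b_n)=0 .
$$
Here $\mathbf e_n$ runs periodically through the standard basis of $\mathbb C^N$. The enlarged pair is nondegenerate. For sufficiently small $\varepsilon_n>0$, the conditions $f/x,\ g/x\in\ell^2$ persist and the new matrix entries are square summable.

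The enlarged matrix is block triangular with diagonal blocks $0,L,0$, so it has exactly one resolvent. Theorem 2.1(iii) gives a normalized solution. Since $fg^t=0$ at the new points, it is also a normalized solution of the original problem. ∎

## 5. Resolvents and the DRHP. Special case

**Lemma 5.1.** *Let $L^*=-L$. Let $\vartheta_\alpha:\mathfrak X\to[0,1]$ be a net tending pointwise to $1$ such that the operators $L_\alpha=\vartheta_\alpha L\vartheta_\alpha$ are bounded. Then $K_\alpha=L_\alpha(1+L_\alpha)^{-1}$ are contractions, and each of their weak limit points is a resolvent of $L$.*

*Proof.* Each $L_\alpha$ is skew-adjoint, so $\|K_\alpha\|\le1$. For $u\in D$ we eventually have
$$
K_\alpha(u/\vartheta_\alpha+\vartheta_\alpha Lu)=\vartheta_\alpha Lu .
$$
Here $u/\vartheta_\alpha\to u$ and $\vartheta_\alpha Lu\to Lu$ in norm. The transposes are treated in the same way. ∎

Taking $\vartheta_\alpha=1_{\mathfrak Y}$ and using Theorem 2.1(i), we see that the DRHP of every tempered skew-Hermitian $L$ is solvable, for every $N$.

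From now on $f,g$ are given by (2.1), so $L$ is real and skew-symmetric. Put
$$
V_0=\{u+Lu:\ u\in D,\ \operatorname{supp}u\subset\mathfrak X_{II}\},\qquad W_0=\{u+Lu:\ u\in D,\ \operatorname{supp}u\subset\mathfrak X_I\}.
$$
These spaces are orthogonal, and $V_0+W_0=(1+L)D$. Define
$$
V^-=\overline{V_0}\ \subset\ V^+=W_0^\perp,\qquad W^-=\overline{W_0}\ \subset\ W^+=V_0^\perp .
$$
For a closed subspace $V$ with orthogonal projection $\Pi_V$, let
$$
K_V=1_I\Pi_V+1_{II}(1-\Pi_V).
$$

By the definition of $\Gamma$, we have $e\in V^+$ if and only if $(1_{II}e,1_Ie)\in\Gamma$. Likewise $e'\in W^+$ if and only if $(1_Ie',1_{II}e')\in\Gamma$. For $V^-\subset V\subset V^+$, the space $\mathcal G_{K_V}$ consists of the sums of such pairs with $e\in V$ and $e'\in V^\perp$. Hence $K_V$ is a resolvent.

Suppose $h$ is tempered. Let $k_I$ be the least positive integer $k$ with $h/x^k\in\ell^2(\mathfrak X_I)$, and define $k_{II}$ similarly. By Lemma 3.4, the vectors $e\in V^+$ and $e'\in W^+$ correspond to rows $(\phi,0)$ and $(0,\psi)$, where
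$$
\begin{aligned}
&\operatorname{Res}\phi=he\ \text{ on }\mathfrak X_{II},&& h\phi=e\ \text{ on }\mathfrak X_I,&&\phi\prec\zeta^{k_{II}-1},\\
&\operatorname{Res}\psi=he'\ \text{ on }\mathfrak X_I,&& h\psi=e'\ \text{ on }\mathfrak X_{II},&&\psi\prec\zeta^{k_I-1}.
\end{aligned}\tag{5.1}
$$
These functions have no other poles. Conversely, (5.1) with $e,e'\in\ell^2$ implies $e\in V^+$ and $e'\in W^+$. The residues of $\phi\psi$ are $e(x)e'(x)$.

*Proof of Theorem 2.3.* (i) In finite volume, $K_{\mathfrak Y}=1_{\mathfrak Y}K_{V_{\mathfrak Y}}$, where
$$
V_{\mathfrak Y}=\{u+1_{\mathfrak Y}Lu:\ \operatorname{supp}u\subset\mathfrak Y_{II}\}.
$$
Fix $\mathfrak Y_{II}$ and let $U=\{u+Lu:u\in D,\ \operatorname{supp}u\subset\mathfrak Y_{II}\}$. As $\mathfrak Y_I$ exhausts $\mathfrak X_I$, any weak limit point $a$ of $\Pi_{V_{\mathfrak Y}}e$ lies in $U$. Every vector of $U$ is a norm limit of vectors of $V_{\mathfrak Y}$, so $e-a\perp U$. Thus $\Pi_{V_{\mathfrak Y}}\to\Pi_U$ weakly.

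The spaces $U$ increase to $V_0$, whence $K^-=K_{V^-}$. Exchanging the roles of the two parts gives $K^+=K_{V^+}$.

Suppose $h$ is not tempered on $\mathfrak X_I$. Then no nonzero rational function $\phi$ has $h\phi\in\ell^2(\mathfrak X_I)$, so $V_0=0$ and $K^-=1_{II}$. Likewise $K^+=1_I$ if $h$ is not tempered on $\mathfrak X_{II}$.

Suppose $h$ is tempered. Then $V_0$ and $W_0$ are nonzero, so neither limit is frozen. We check (4.3). If $e\in V^+$ and $\phi(0)=0$, then $e/x\in V^+$ by (5.1). The same implication holds in $V_0$. It passes to $V^-$, because the vectors of $V_0$ with $\phi(0)=0$ are dense among those of $V^-$. The spaces $W^\pm$ behave in the same way. So both $K^\pm$ satisfy (4.3), and Theorem 2.1(ii) applies.

(ii) If $K_{\mathfrak Y}$ converges, its limit equals both $K^-$ and $K^+$. By (i) we may therefore assume that $h$ is tempered.

If $V^-=V^+$, then $(1+L)D$ is dense, so the resolvent is unique. The normalized solution $m$ is then unique by Theorem 2.1(iii), and $K_{\mathfrak Y}\to K_m$ by Lemma 5.1.

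If $V^-\ne V^+$, then $K^-\ne K^+$. There is no limit, and (i) gives two different normalized solutions. ∎

In the latter case $K^-$ and $K^+$ differ on the diagonal, so the two limiting point processes are different. For tempered $h$ we have also shown that
$$
\text{the normalized solution is unique}\iff V^+\cap W^+=0\iff V^+\perp W^+ .\tag{5.2}
$$

## 6. Uniqueness on the half-integer lattice

We use two classical facts.

- Convolution with $1/(n+i)$ on $\mathbb Z$ is bounded in $\ell^2$ and is of weak type $(1,1)$. Indeed, it differs from the discrete Hilbert transform by a summable kernel; see [HMW].
- The discrete Levinson theorem [BL]: let $\Delta$ be a constant diagonal matrix whose entries are nonzero and have distinct moduli, and let $\sum\|E_j\|<\infty$. Then, for large $j$, the system $\mathbf a_{j+1}=(\Delta+E_j)\mathbf a_j$ has a fundamental matrix $(I+o(1))\Delta^j$.

*Proof of Theorem 2.4(i).* Suppose the solution is not unique. By (5.2) there is a real unit vector $e\in V^+\cap W^+$. Let $\phi,\psi$ be as in (5.1) with $e'=e$. By (3.1),
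$$
T=\phi\psi=\pi+\sum_y\frac{e(y)^2}{\zeta-y},\qquad \zeta T-\zeta\pi-1\prec1 .\tag{6.1}
$$
We will show that $\psi$ is asymptotic to a power of $\zeta$, and that every exponent leads to a contradiction.

For $j\ge-1$ put
$$
B_j=\mathbb Z'\cap[2^j,2^{j+1}),\qquad H_j=2^{-j/2}h(\min B_j).
$$
By doubling, $H_l\le C_0^{|l-j|}H_j$ for some $C_0$. Let $\|\cdot\|_j$ denote the quadratic mean over the points $x+i$, $x\in B_j$. Implied constants below do not depend on $j$.

**Step 1. We have $\|\phi\|_j\|\psi\|_j\gtrsim2^{-j}$ for all large $j$.** Split $e^2$ into a finitely supported part and a part $c$ with $\|c\|_1<\delta<\frac14$. The first part, together with $\pi$, contributes to $T$ a rational function of modulus at least $1/(2|\zeta|)$ near infinity. This is at least $2^{-j-3}$ at the points $x+i$, $x\in B_j$.

By the weak type inequality, $|\sum_y c(y)/(x+i-y)|>2^{-j-4}$ for at most $O(\delta2^j)$ points $x$. For small $\delta$ we get $|T(x+i)|\ge2^{-j-4}$ on half of $B_j$. The claim follows by the Cauchy–Schwarz inequality.

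**Step 2. The numbers $\alpha_j=2^jH_j\|\phi\|_j$ are square summable.** The poles of $\phi$ are negative, so (3.3) gives $|\phi(\zeta)|\lesssim|\zeta|^k$ for $\operatorname{Re}\zeta\ge1$. For fixed $M$, Lagrange interpolation and Cauchy's estimates yield
$$
\phi(x+i)=\sum_{l=0}^{M-1}c_l\,\phi(x+l)+O(x^{k-M}),
$$
with constants $c_l$ independent of $x$. Now $h\phi=e$ on $\mathbb Z'_+$, and $h$ is doubling and polynomially bounded there. Taking $M$ large, we get $\sum_{x>0}h(x)^2|\phi(x+i)|^2<\infty$, as claimed.

Together with Step 1 this gives, for large $j$,
$$
H_j\lesssim\alpha_j\|\psi\|_j .\tag{6.2}
$$

**Step 3. Approximation by Laurent polynomials.** Fix an integer $q\geq k$ with $2^q>2C_0$, and put $s=he$ on $\mathbb Z'_+$. By (3.3), with $k$ replaced by $q+1$,
$$
\psi=p+\sum_{y>0}\frac{s(y)}{\zeta-y}\Big(\frac\zeta y\Big)^q,\qquad\deg p<q .
$$
Define
$$
Q_j=p+\sum_{0<y<2^j}s(y)\sum_{n=-q}^{q-1}\frac{\zeta^n}{y^{n+1}} .
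$$
Summing the geometric progression, we find
$$
\psi-Q_j=\sum_{0<y<2^j}\frac{s(y)}{\zeta-y}\Big(\frac y\zeta\Big)^q+\sum_{y>2^j}\frac{s(y)}{\zeta-y}\Big(\frac\zeta y\Big)^q .
$$

Let $\beta_l$ be the $\ell^2$ norm of $e$ on $B_l$, and let $\tilde\beta_j=\sum_l2^{-|l-j|}\beta_l$. Both sequences are square summable, and
$$
\sum_{y\in B_l}|s(y)|\lesssim2^lH_l\beta_l .
$$
Suppose $|\zeta|\asymp2^j$ and $|\zeta-y|\gtrsim\max(2^j,2^l)$ for $y\in B_l$. Then the block $B_l$ contributes to $\psi-Q_j$ at most a constant times
$$
2^{-q|l-j|}H_l\beta_l\le 2^{-|l-j|}H_j\beta_l .
$$
For $\operatorname{Re}\zeta\le0$ this applies to all blocks. For $\zeta=x+i$, $x\in B_j$, it applies when $|l-j|\ge2$. The three remaining blocks contribute $O(H_j\tilde\beta_j)$ to $\|\cdot\|_j$, by the $\ell^2$ bound for convolution. Therefore
$$
\|\psi-Q_j\|_j\lesssim H_j\tilde\beta_j,\qquad |\psi-Q_j|\lesssim H_j\tilde\beta_j\quad(2^j\le|\zeta|\le2^{j+1},\ \operatorname{Re}\zeta\le0).\tag{6.3}
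$$

**Step 4. Asymptotics of $\psi$.** Let $\mathbf a_j\in\mathbb C^{2q}$ be the vector of coefficients of $Q_j(2^j\zeta)$. By (6.2) and (6.3),
$$
H_j\lesssim\alpha_j|\mathbf a_j|+\alpha_j\tilde\beta_jH_j .
$$
Since $\alpha_j\tilde\beta_j\to0$, for large $j$ we obtain
$$
H_j\lesssim\alpha_j|\mathbf a_j| .\tag{6.4}
$$
In particular $\mathbf a_j\ne0$. With $\Delta=\operatorname{diag}(2^n)_{-q\le n<q}$, the definition of $Q_j$ gives
$$
\mathbf a_{j+1}=\Delta\mathbf a_j+O(\beta_jH_j)=\Delta\mathbf a_j+O(\alpha_j\beta_j|\mathbf a_j|).
$$
As $\sum\alpha_j\beta_j<\infty$, Levinson's theorem applies. For some integer $n$, the vectors $2^{-jn}\mathbf a_j$ converge to a nonzero multiple of the basis vector corresponding to $\zeta^n$. By (6.3) and (6.4), for some $c\ne0$,
$$
\psi(\zeta)=(c+o(1))\,\zeta^n\qquad\text{uniformly as }\zeta\to\infty,\ \operatorname{Re}\zeta\le0 .\tag{6.5}
$$

**Step 5. The contradiction.** Suppose $n\ge0$. By (6.4), $\sum_j2^{-2jn}H_j^2<\infty$, which means that $h/x^{n+1}\in\ell^2(\mathbb Z'_+)$. So $k_I\le n+1$, and (5.1) gives $\psi\prec\zeta^n$. This contradicts (6.5).

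Suppose $n<0$. Since $h\psi=e$ on $\mathbb Z'_-$, (6.5) gives $hx^n\in\ell^2(\mathbb Z'_-)$. So $k_{II}\le-n$ and $\phi\prec\zeta^{-n-1}$. By (6.5), $\zeta T$ then tends to $0$ in the mean over left half-annuli. This contradicts (6.1), because the polynomial $\zeta\pi+1$ is nonzero. ∎

## 7. Failure of uniqueness

Suppose that $\phi,\psi\prec1$ satisfy (5.1) with $e,e'\in\ell^2$. By (3.1), $\phi\psi=\sum e(x)e'(x)/(\zeta-x)$. Hence $\zeta\phi\psi\to\langle e,e'\rangle$ along the imaginary axis. By (5.2), uniqueness fails as soon as this limit is nonzero.

**Example 7.1.** Take the interlacing sets $\mathfrak X_I=\{1,2,\dots\}$ and $\mathfrak X_{II}=\{\frac12,\frac32,\dots\}$, with the doubling weight $h=x^\varepsilon$, $\varepsilon>0$. Put
$$
\phi=\frac{\Gamma(\frac12-\zeta)}{\Gamma(1-\zeta)},\qquad\psi=\frac{\Gamma(1-\zeta)}{\Gamma(\frac32-\zeta)} .
$$
By the partial fraction expansion of the beta function, both are Cauchy sums with residues $O(x^{-1/2})$. Moreover, $\phi$ vanishes on $\mathfrak X_I$, and $\psi$ vanishes on $\mathfrak X_{II}\setminus\{\frac12\}$. So $e,e'\in\ell^2$, while $\zeta\phi\psi\to-1$. Uniqueness therefore fails for every $\varepsilon>0$. For $\varepsilon\le0$ the operator $L$ is bounded and uniqueness holds.

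*Proof of Theorem 2.4(ii).* Let $\varepsilon_n=4^{-n}$ for $n\ge1$. Choose $r_n\in\mathbb Z'_+$ with
$$
r_{n+1}\ge16r_n,\qquad\varepsilon_nr_n\ge1,\qquad\omega(r)\ge\varepsilon_n^{-3/2}\ \text{ for }r\ge r_n/4 .
$$
Put $t_n=(-1)^nr_n$, and set
$$
J_n=\{t\in\mathbb Z':|t-t_n|\le\varepsilon_nr_n\},\qquad\kappa_n(\zeta)=\frac1{|J_n|}\sum_{t\in J_n}\frac1{1-\zeta/t}.
$$
Define
$$
\phi=\prod_{n\text{ even}}\Big(1-\frac\zeta{t_n}\Big)\prod_{n\text{ odd}}\kappa_n,\qquad
\psi=\prod_{n\text{ odd},\ n>1}\Big(1-\frac\zeta{t_n}\Big)\prod_{n\text{ even}}\kappa_n .
$$
The products converge. The poles of $\phi$ are simple and lie in $\mathbb Z'_-$; those of $\psi$ are simple and lie in $\mathbb Z'_+$.

The discs $U_n=\{|\zeta-t_n|<r_n/2\}$ are disjoint. Outside $U_n$ we have $(1-\zeta/t_n)\kappa_n=1+O(\varepsilon_n)$, and this function tends to $1$ at infinity because $J_n$ is symmetric about $t_n$. Therefore $\zeta\phi\psi\to-t_1\ne0$ along the imaginary axis.

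To estimate $\phi$ and $\psi$, introduce
$$
b(r)=\prod_{n\ge1}(1+r/r_n)^{(-1)^n},\qquad b_*(r)=\frac1{(1+r/r_1)\,b(r)} .
$$
The derivatives of $\log b$ and $\log b_*$ in $\log r$ are alternating series with values in $[-1,0]$. So both functions are decreasing and doubling. Grouping consecutive factors shows that $b(r_n)$ and $b_*(r_n)$ are $O(4^{-n})$.

Outside $U_n$, with $r=|\zeta|$,
$$
|\kappa_n(\zeta)|\,(1+r/r_n)\le1+O\big(\varepsilon_n+\min(r/r_n,\,r_n/r)\big).
$$
These errors have bounded sum over $n$. Hence $|\phi(\zeta)|\lesssim b(|\zeta|)$ outside the discs. Inside $U_n$ this bound acquires the factor $|1-\zeta/t_n|$ for even $n$, and the factor $|\kappa_n|$ for odd $n$. The means of $|\kappa_n|$ over annuli are uniformly bounded, so $\phi\prec1$. We also obtain:

- $|\phi(x)|\lesssim b(x)$ on $\mathbb Z'_+$;
- $|\phi(x)|\lesssim\varepsilon_nb(r_n)$ on $J_n$ for even $n$;
- $|\operatorname{Res}\phi|\lesssim b(r_n)/\varepsilon_n$ on $J_n$ for odd $n$.

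The same statements hold for $\psi$ and $b_*$, with the half-lattices and the parities exchanged.

Let $\eta=\varepsilon_n^{-2}$ on $J_n$, and let $\eta(x)=\sum_n\varepsilon_n\min(|x|/r_n,\,r_n/|x|)$ elsewhere. Define
$$
h(x)^2=\frac{\eta(x)}{x\,b(x)^2}\quad(x>0),\qquad h(x)^2=\frac{\eta(x)}{|x|\,b_*(|x|)^2}\quad(x<0).
$$
The sum of $\eta(x)/|x|$ outside the sets $J_n$ is finite. Using $|J_n|\asymp\varepsilon_nr_n$ and $b(r)b_*(r)\asymp1/r$, we get
$$
\sum_{J_n}h^2|\phi|^2\lesssim\varepsilon_n\quad(n\text{ even}),\qquad
\sum_{J_n}\frac{|\operatorname{Res}\phi|^2}{h^2}\lesssim\varepsilon_n\quad(n\text{ odd}),\qquad
\sum_{J_n}\frac{h^2}{x^2}\lesssim\frac{16^{-n}}{\varepsilon_n}.
$$
The corresponding bounds hold for $\psi$. Thus $h/x$, $e$ and $e'$ lie in $\ell^2$, and uniqueness fails.

Finally, let $1\le x'/x\le2$. If neither point lies in one of the sets $J_n$, then $h(x')\asymp h(x)$. If one of them lies in $J_n$, then $|x|\ge r_n/4$, and both values of $\eta$ lie between a constant times $\varepsilon_n$ and $\varepsilon_n^{-2}$. So $h(x')/h(x)$ and its inverse are $O(\varepsilon_n^{-3/2})=O(\omega(|x|))$. ∎

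## 8. Z-measures

Let $(z+k)(z'+k)>0$ for all $k\in\mathbb Z$, and let $0<\xi<1$. The z-measure corresponds to (1.1) with the weight $\xi^{|x|/2}h(x)$, where
$$
h(x)=(zz')^{1/4}\,\frac{\sqrt{(1\pm z)_{|x|-1/2}\,(1\pm z')_{|x|-1/2}}}{\Gamma(|x|+\frac12)}\ \asymp\ |x|^{\pm(z+z')/2},\qquad \pm x>0;
$$
see [B1, §8]. As $\xi\to1$, its correlation kernel converges entrywise to the gamma kernel [BOl, Theorems 3.4 and 3.5]. In the range $|z+z'|<1$, where the matrix $L$ built from $h$ is bounded, the gamma kernel equals $L(1+L)^{-1}$ [BOl, Theorem 5.5].

The weight $h$ is tempered and doubling for all admissible $z,z'$. By Theorems 2.3 and 2.4, $L$ has a unique resolvent. By Lemma 5.1 with $\vartheta=\xi^{|x|/2}$, this resolvent is the gamma kernel. So for all admissible parameters the gamma kernel is $K_m$ for the unique normalized solution of the DRHP. It is also the limit of the kernels $K_{\mathfrak Y}$, however the finite sets $\mathfrak Y$ exhaust $\mathbb Z'$.
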